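\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sb}{\bar{\mathrm{S}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{RHproblem}[theorem]{RH problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

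\title[The ``good'' Boussinesq equation]{The ``good'' Boussinesq equation:\\ a short proof of the Riemann--Hilbert representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlier and Lenells showed that generic solitonless Schwartz class solutions of the ``good'' Boussinesq equation are recovered from a uniquely solvable $3\times3$ Riemann--Hilbert problem with a double pole at the origin. We give a short, self-contained proof of this theorem and of the accompanying theorem on the reflection coefficients, under the original hypotheses. The analysis is confined to one scalar Volterra equation, which is regular at the origin. The rest follows from Wronskian identities and Liouville's theorem.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 34L25, 35Q15, 37K15.}

\noindent{\small{\sc Keywords}: Boussinesq equation, Riemann--Hilbert problem, Jost solution, Wronskian.}

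\section{Introduction}

The equation that Boussinesq proposed in 1872 for long waves in shallow water \cite{B1872} has a linearly well-posed relative, known as the ``good'' Boussinesq equation. After a shift and a rescaling it reads $u_{tt}+\frac43(u^2)_{xx}+\frac13u_{xxxx}=0$, which is the result of eliminating $v$ from the system
\begin{equation}\label{system}
u_t=v_x,\qquad v_t+\tfrac13u_{xxx}+\tfrac43(u^2)_x=0.
\end{equation}
Its integrability goes back to Zakharov \cite{Z1974}. With $\partial=\partial_x$ and
\[
\sL=\partial^3+2u\partial+u_x+v,\qquad \sA=\partial^2+\tfrac43u,
\]
one has $[\sA,\sL]=2v_x\partial+v_{xx}-\frac13u_{xxx}-\frac43(u^2)_x$, so \eqref{system} is the Lax equation $\sL_t=[\sA,\sL]$. Scattering theory for third-order operators was developed by Kaup \cite{K1980} and, for the ``bad'' Boussinesq equation, by Deift, Tomei, and Trubowitz \cite{DTT1982}. Operators of arbitrary order are treated in \cite{BDT1988}.

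For \eqref{system}, Charlier and Lenells \cite{CL} found a Riemann--Hilbert (RH) representation of the solution, on which the long-time analysis of \cite{CLW} is based. We give new proofs of both of their main results:
\begin{enumerate}[$-$]
\item Theorem \ref{rth} describes the reflection coefficients $r_1,r_2$ of the initial data.
\item Theorem \ref{RHth} states that an RH problem built from $r_1,r_2$ has exactly one solution $M$, and that
\begin{equation}\label{recover}
u=-\frac32\frac{\partial}{\partial x}\lim_{k\to\infty}k(M_{33}-1),\qquad
v=-\frac32\frac{\partial}{\partial t}\lim_{k\to\infty}k(M_{33}-1).
\end{equation}
\end{enumerate}

The proof in \cite{CL} begins with four matrix Volterra equations that are singular at $k=0$. It then defines $M$ by Fredholm equations whose kernels need not be square integrable, and uses a second Fredholm analysis for large $k$. The jumps are computed by factorizing the scattering matrix of compactly supported data and passing to a limit. Finally, the zeros of the Fredholm determinants have to be removed and the Fredholm equations differentiated in time. Uniqueness is proved by expanding cofactor matrices at $0$ and $\infty$, an argument that is used again in \cite{CLmiura,CLhalf}.

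We replace these steps by the study of one scalar Volterra equation and the following observations.
\begin{enumerate}[$-$]
\item The two spectral assumptions of \cite{CL} say precisely that two functions $\Delta,\tilde\Delta$, which are smooth on a closed sector including its vertex, have no zeros. Dividing by them gives an explicit scalar eigenfunction $\psi$, and the singularity of $M$ can be read off from its definition.
\item The same construction for the adjoint operator produces the dual basis. This gives $M^{-1}$ and reduces all six jumps to one algebraic identity.
\item In the variables $(\psi,\psi_x,\psi_{xx})$, the quotient of two solutions of the RH problem is a function of $k^3$. It is also $O(k^{-2})$ at the origin, so it has no pole.
\end{enumerate}

The tools are classical. Building the missing eigenfunction as a Wronskian of adjoint Jost solutions is an idea from \cite{K1980,DTT1982}; it appears as a wedge product construction in \cite{BDT1988}, where the rotation symmetry and the generic behavior at the origin are also studied. The closest recent treatments are \cite{ACTU,ATU}. In particular, \cite[Section 2]{ATU} contains versions of \eqref{psidef} and \eqref{unitarity} below, although the RH problem of \cite{ATU} is a different one, posed when two of the reflection coefficients vanish. A matrix version of \eqref{psidef} is derived in \cite[Section 4]{CL} as a consequence of the Fredholm construction. Using a symmetry to obtain uniqueness in an RH problem is also a familiar device; see, for example, \cite{KT}. What we add is a complete derivation of the theorems of \cite{CL} from the explicit formula alone. No result from the cited works is used in the proofs.

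\subsection{Outline of the paper}
Section \ref{mainsec} contains the statements. In Section \ref{specsec} we construct $\psi$ and prove Theorem \ref{rth}. In Section \ref{Msec} we assemble $M$ from $\psi$, and in Section \ref{RHsec} we check that it solves the RH problem. Uniqueness is proved in Appendix \ref{app}.

\section{Main results}\label{mainsec}

Let $\omega=e^{2\pi i/3}$ and $l_j=\omega^jk$ for $j=1,2,3$. Put
\[
J=\diag(\omega,\omega^2,1),\qquad \cL=kJ,\qquad \Theta=x\cL+t\cL^2.
\]
The six rays of $\Gamma=\R\cup\omega\R\cup\omega^2\R$ are oriented away from $0$. They bound the sectors $D_n=\{(n-1)\frac\pi3<\arg k<n\frac\pi3\}$, $n=1,\dots,6$. We write
\[
\Sb=\bar D_3\cup\bar D_4=\{k:\re k\le\re l_j\text{ for }j=1,2,3\},
\]
and $e_1,e_2,e_3$ for the standard basis of $\C^3$.

\subsection{The direct problem}
For real-valued $u_0,v_0$ in the Schwartz class $\cS(\R)$, set
\[
P=\begin{pmatrix}\omega&\omega^2&1\\ \omega^2k&\omega k&k\\ k^2&k^2&k^2\end{pmatrix},\qquad
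\sU=P^{-1}\begin{pmatrix}0&0&0\\0&0&0\\-v_0-u_{0x}&-2u_0&0\end{pmatrix}P.
\]
With the notation $e^{x\hat\cL}Y=e^{x\cL}Ye^{-x\cL}$, define $X,X^A,s,s^A$ by
\begin{equation}\label{Xdef}
\begin{aligned}
X&=I-\int_x^\infty e^{(x-y)\hat\cL}(\sU X)(y)\,dy,& s&=I-\int_\R e^{-y\hat\cL}(\sU X)(y)\,dy,\\
X^A&=I+\int_x^\infty e^{(y-x)\hat\cL}(\sU^TX^A)(y)\,dy,& s^A&=I+\int_\R e^{y\hat\cL}(\sU^TX^A)(y)\,dy.
\end{aligned}
\end{equation}
The Volterra equations are read column by column. For $k\ne0$, the $j$th columns have bounded exponentials, and hence unique bounded solutions, when $l_j\in\Sb$ and $l_j\in-\Sb$, respectively. The reflection coefficients are
\[
r_1(k)=\frac{s_{12}(k)}{s_{11}(k)}\quad(k>0),\qquad r_2(k)=\frac{s^A_{12}(k)}{s^A_{11}(k)}\quad(k<0).
\]

\begin{assumption}[No solitons]\label{A1}
The function $s_{11}$ has no zeros in $\bar D_1\setminus\{0\}$, and $s^A_{11}$ has none in $\bar D_4\setminus\{0\}$.
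\end{assumption}

\begin{assumption}[Genericity at the origin]\label{A2}
The limits of $k^2s_{11}(k)$ and $k^2s^A_{11}(k)$ as $k\to0$ are nonzero.
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.3]{CL}}]\label{rth}
Let $u_0,v_0\in\cS(\R)$ be real-valued and satisfy Assumptions \ref{A1} and \ref{A2}. Then:
\begin{enumerate}[$(i)$]
\item $r_1$ and $r_2$ extend to $C^\infty$ functions on $[0,\infty)$ and $(-\infty,0]$. In particular, they have termwise differentiable Taylor expansions at $0$.
\item $r_1(0)=\omega$ and $r_2(0)=1$.
\item $r_1$, $r_2$, and all their derivatives decay faster than any power of $|k|$.
\item $|r_1(k)|<1$ for $k>0$, and $|r_2(k)|<1$ for $k<0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{rsec}.
\end{proof}

\subsection{The inverse problem}
Let
\[
\cA=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\quad
\cB=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\quad
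\bm1=\begin{pmatrix}1\\1\\1\end{pmatrix},\quad
\bm\omega=\begin{pmatrix}\omega\\ \omega^2\\1\end{pmatrix}.
\]
Define $V(k)$ for $k>0$ and $k<0$, respectively, by
\begin{equation}\label{Vdef}
V=\begin{pmatrix}1&-r_1&0\\ \bar r_1&1-|r_1|^2&0\\0&0&1\end{pmatrix},\qquad
V=\begin{pmatrix}1-|r_2|^2&-\bar r_2&0\\ r_2&1&0\\0&0&1\end{pmatrix},
\end{equation}
and on the other four rays by $V(k)=\cA V(\omega k)\cA^{-1}$. The six jump matrices listed in \cite{CL} are the restrictions of $e^\Theta Ve^{-\Theta}$ to the six rays.

\begin{RHproblem}\label{RHP}
Given $(x,t)$, find a $3\times3$ matrix function $M(k)=M(x,t,k)$ such that:
\begin{enumerate}[$(a)$]
\item $M$ is analytic in $\C\setminus\Gamma$.
\item $M$ has continuous boundary values $M_+$ (from the left) and $M_-$ (from the right) on $\Gamma\setminus\{0\}$, and $M_+=M_-e^\Theta Ve^{-\Theta}$.
\item $M=I+M^{(1)}k^{-1}+M^{(2)}k^{-2}+O(k^{-3})$ as $k\to\infty$, where
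\[
M^{(1)}_{12}=M^{(1)}_{13}=M^{(2)}_{12}+M^{(2)}_{13}=0.
\]
\item As $k\to0$ in $\bar D_1$, $M$ has an asymptotic expansion $\sum_{l\ge-2}\mathcal M^{(l)}k^l$ to all orders. For some scalars $\alpha,\beta,\gamma,\delta,\epsilon$, which are not prescribed,
\[
\mathcal M^{(-2)}=(\alpha\bm1,\,0,\,0),\qquad
\mathcal M^{(-1)}=(\beta\bm1+\gamma\bm\omega,\,\delta\bm1,\,0),\qquad
\mathcal M^{(0)}e_3=\epsilon\bm1.
\]
\item $M(k)=\cA M(\omega k)\cA^{-1}=\cB\overline{M(\bar k)}\cB$.
\end{enumerate}
\end{RHproblem}

This is \cite[RH problem 2.4]{CL}, with nonzero constant factors absorbed into $\alpha,\beta,\gamma,\delta$.

\begin{definition}
A \emph{Schwartz class solution} with existence time $T\in(0,\infty]$ is a smooth real-valued solution $\{u,v\}$ of \eqref{system} on $\R\times[0,T)$ such that $x^j\partial^iu$ and $x^j\partial^iv$ are bounded on $\R\times[0,T)$ for all $i,j\ge0$.
\end{definition}

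\begin{theorem}[{\cite[Theorem 2.6]{CL}}]\label{RHth}
Let $\{u,v\}$ be a Schwartz class solution with existence time $T$ whose initial data $u_0,v_0$ satisfy Assumptions \ref{A1} and \ref{A2}. Then, for every $(x,t)\in\R\times[0,T)$, RH problem \ref{RHP} has exactly one solution, and \eqref{recover} holds.
\end{theorem}
\begin{proof}
See Section \ref{RHsec} and Appendix \ref{app}.
\end{proof}

\subsection{A corollary}
The row vector $\mathsf n=(\omega,\omega^2,1)M$ solves an RH problem without a pole, whose uniqueness is left open in \cite{CL}. Our argument gives uniqueness if the rotation symmetry is added to the problem.

\begin{corollary}\label{ncor}
Under the hypotheses of Theorem \ref{RHth}, $\mathsf n$ is the only row vector that satisfies $(a)$ and $(b)$ of RH problem \ref{RHP}, is bounded near $0$, equals $(\omega,\omega^2,1)+O(k^{-1})$ at $\infty$, and obeys $\mathsf n(\omega k)=\omega^{-1}\mathsf n(k)\cA$.
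\end{corollary}

\section{Spectral analysis}\label{specsec}

Let $\{u,v\}$ be a Schwartz class solution. By \eqref{system}, all $t$-derivatives of $u$ and $v$ are also Schwartz functions of $x$, uniformly in $t$. The system is used only for statements about dependence on $t$. With $t=0$ and those statements omitted, this section therefore applies to any real $u_0,v_0\in\cS(\R)$, as Theorem \ref{rth} requires.

\subsection{Preliminaries}
Primes denote $x$-derivatives, and $\vec y=(y,y',y'')^T$. Let
\[
\tilde\sL=\partial^3+2u\partial+u_x-v,
\]
so that $-\tilde\sL$ is the formal transpose of $\sL$. We use the Wronskian $W(y,z)=yz'-y'z$ and the symmetric bilinear form
\[
\ip yw=y''w-y'w'+yw''+2uyw=\vec w^{\,T}H\vec y,\qquad H=\begin{pmatrix}2u&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
\]

\begin{lemma}[Wronskian identities]\label{Wlemma}
Let $y,y_1,y_2$ solve $\sL y=\lambda y$, and let $w,w_1,w_2$ solve $\tilde\sL w=-\lambda w$.
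\begin{enumerate}[$(a)$]
\item $\ip yw$ is independent of $x$. If $y_t=\sA y$ and $w_t=-\sA w$, it is also independent of $t$.
\item $W=W(y_1,y_2)$ solves $\tilde\sL W=-\lambda W$, and $\ip yW=\det(\vec y,\vec y_1,\vec y_2)$.
\item $W(W(y_1,y_2),w)=\ip{y_1}wy_2-\ip{y_2}wy_1$.
\item $\ip{W(w_1,w_2)}{W(y_1,y_2)}=\ip{y_1}{w_1}\ip{y_2}{w_2}-\ip{y_1}{w_2}\ip{y_2}{w_1}$.
\end{enumerate}
Parts $(b)$ and $(c)$ also hold with the roles of $\sL$ and $\tilde\sL$ exchanged.
\end{lemma}
\begin{proof}
$(a)$ We have $\ip yw'=w\sL y+y\tilde\sL w=0$. The equation for $y$ gives $(\sA y)'=(\lambda-v+\frac13u_x)y-\frac23uy'$, and therefore
\begin{align*}
\ip{\sA y}w={}&y''w''+\tfrac43u(y''w+yw'')+\tfrac23uy'w'-\tfrac13u_x(yw)'\\
&+(\lambda-v)(y'w-yw')+(\tfrac13u_{xx}+\tfrac83u^2)yw-v_xyw.
\end{align*}
The exchange $(y,w,\lambda,v)\to(w,y,-\lambda,-v)$ turns this into $\ip y{\sA w}$ and changes only the last term. Hence
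\[
\partial_t\ip yw=\ip{\sA y}w-\ip y{\sA w}+2u_tyw=2(u_t-v_x)yw=0.
\]

$(b)$ We have $W'=y_1y_2''-y_1''y_2$ and $W''+2uW=y_1'y_2''-y_1''y_2'$, which gives the determinant formula. One more differentiation gives $(W''+2uW)'=(u_x+v-\lambda)W$, that is, $\tilde\sL W=-\lambda W$.

$(c)$ Both sides equal $(y_1''w-y_1'w')y_2-(y_2''w-y_2'w')y_1$.

$(d)$ Replacing $v$ by $-v$ exchanges $\sL$ and $\tilde\sL$ in $(b)$ and $(c)$. So $y=W(w_1,w_2)$ solves $\sL y=\lambda y$, and the determinant formula gives $\ip y{W(y_1,y_2)}=\ip{y_2}{W(y,y_1)}$. Now expand $W(y,y_1)$ by $(c)$.
\end{proof}

\subsection{The Jost solutions}
Let $\cS_\pm$ be the space of smooth functions on $\R$ that decay rapidly, with all derivatives, as $x\to\pm\infty$. For $k\to\infty$ in a closed sector and fixed $t$, we write $h\sim\sum_{n\ge0}h_n(x)k^{-n}$ if every $h_n'$ lies in $\cS(\R)$ and
\begin{equation}\label{simdef}
\sup_{x\in\R}\Big|\partial^i\Big(h-\sum_{n=0}^ph_nk^{-n}\Big)\Big|=O(k^{-p-1})\qquad\text{for all }i,p\ge0.
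\end{equation}
Put $\theta=kx+k^2t$ and
\[
\sT=e^{-\theta}(\sL-k^3)e^\theta=3k^2\partial+k(3\partial^2+2u)+\sL.
\]
The equation $\sT m=0$ has exactly one formal solution $\sum_{n\ge0}m_nk^{-n}$ that equals $1$ at $x=+\infty$. It is given by $m_{-1}=0$, $m_0=1$, and
\begin{equation}\label{recursion}
m_{n+1}(x)=\frac13\int_x^\infty\big(3m_n''+2um_n+\sL m_{n-1}\big)\,dy,\qquad n\ge0.
\end{equation}
By induction, $m_n'\in\cS(\R)$. In particular, $m_1=\frac23\int_x^\infty u\,dy$.

\begin{proposition}[The Jost solution $f$]\label{Jost}
For each $k\in\Sb$, including $k=0$, the equation $\sL f=k^3f$ has a unique solution $f=e^\theta m$ with $m\in1+\cS_+$. Moreover:
\begin{enumerate}[$(a)$]
\item $m$ is smooth on $\R\times[0,T)\times\Sb$ and analytic in $k$ in the interior of $\Sb$. For fixed $(x,t)$, each $\partial^i\partial_k^jm$ is bounded on $\Sb$.
\item $f_t=\sA f$ and $\overline{f(x,t,\bar k)}=f(x,t,k)$.
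\item For $k\neq0$, each $\partial^im$ is bounded on $\R$. As $k\to\infty$ in $\Sb$, $m\sim\sum m_nk^{-n}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write
\[
\sT h=\sT_0h+2(\partial+k)(uh)+(v-u_x)h,\qquad \sT_0=\prod_{j=1}^3(\partial+k-l_j).
\]
Since $\re(k-l_j)\le0$, the $j$th factor of $\sT_0$ is a bijection of $\cS_+$, with inverse $h\mapsto-\int_0^\infty e^{(k-l_j)\xi}h(x+\xi)\,d\xi$. For $p=0,1$, partial fractions give
\[
(\partial+k)^p\sT_0^{-1}h=-\int_0^\infty G_p(\xi,k)h(x+\xi)\,d\xi,\qquad
G_p(\xi,k)=\frac13\sum_{j=1}^3l_j^{p-2}e^{(k-l_j)\xi}.
\]
The kernels are entire in $k$ because $\sum l_j^{-1}=\sum l_j^{-2}=0$, and the formula extends to $k=0$ by continuity. The function $G_p(1,\cdot)$ and all its derivatives are bounded on $\Sb$, and $G_p(\xi,k)=\xi^{2-p}G_p(1,k\xi)$. Thus, for $\xi\ge0$ and $k\in\Sb$,
\begin{equation}\label{Gbounds}
|\partial_k^jG_p|\le C_j\xi^{2-p+j},\qquad |G_p|\le|k|^{p-2}.
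\end{equation}
For $m\in1+\cS_+$, the equation $\sT m=0$ is equivalent to
\begin{equation}\label{Volterra}
m=1+Km,\qquad Kh(x)=\int_0^\infty\big(2G_1uh+G_0(v-u_x)h\big)\,d\xi,
\end{equation}
where $G_p=G_p(\xi,k)$ and the other factors are evaluated at $x+\xi$.

Fix $x_0\in\R$ and $N\ge0$. Let $|h|_N=\sum_{i\le N}|\partial^ih|$, and let $C_b^N[x_0,\infty)$ carry the norm $\sup|h|_N$. In \eqref{Volterra}, $x$-derivatives do not fall on $G_p$. So the first bound in \eqref{Gbounds}, with $\xi=y-x\le y-x_0$, gives
\begin{equation}\label{Kbound}
|Kh|_N(x)\le C\int_x^\infty\frac{|h|_N(y)}{1+y^2}\,dy,\qquad x\ge x_0,
\end{equation}
with $C$ independent of $t$ and $k\in\Sb$. Iteration yields $\|K^n\|\le(\pi C)^n/n!$, so $\|(I-K)^{-1}\|\le e^{\pi C}$ on $C_b^N[x_0,\infty)$. As $x_0$ and $N$ are arbitrary, \eqref{Volterra} has a unique smooth solution that is bounded at $+\infty$ with all its derivatives. The operator $K$ maps such functions into $\cS_+$, so $m\in1+\cS_+$.

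$(a)$ An estimate of the form \eqref{Kbound} also holds for every $(t,k)$-derivative of $K$. Hence $K$, and with it $(I-K)^{-1}$, is smooth in operator norm, has bounded derivatives, and is analytic for interior $k$.

$(b)$ By the Lax equation, $f_t-\sA f$ solves $\sL y=k^3y$. Since $m_t=K_tm+Km_t\in\cS_+$, we have
\[
e^{-\theta}(f_t-\sA f)=m_t-m''-2km'-\tfrac43um\in\cS_+.
\]
Uniqueness of $f$ now forces $f_t-\sA f=0$. It also gives the conjugation symmetry.

$(c)$ If $|k|\ge\varepsilon>0$, the second bound in \eqref{Gbounds} gives \eqref{Kbound} on all of $\R$. So $(I-K)^{-1}$ is uniformly bounded on $C_b^N(\R)$ for such $k$. By \eqref{recursion}, the partial sum $m_{(p)}=\sum_{n=0}^pm_nk^{-n}$ satisfies
\[
(I-K)(m_{(p)}-m)=\sT_0^{-1}\sT m_{(p)}=\sT_0^{-1}\big(k^{-p}\sL m_p-3k^{1-p}m_{p+1}'\big).
\]
Since $\sL m_p,m_{p+1}'\in\cS(\R)$ and $|G_0|\le|k|^{-2}$, this is $O(k^{-p-1})$ in $C_b^N(\R)$.
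\end{proof}

The system \eqref{system} is invariant under $(x,v)\to(-x,-v)$ and under $(t,v)\to(-t,-v)$. The first substitution turns $\sL$ into $-\sL$, and the second turns $\sL$ into $\tilde\sL$. Applying Proposition \ref{Jost} to the reflected solutions, with $k\to-k$ when $x$ is reflected, we obtain four Jost solutions in all:
\begin{equation}\label{four}
\begin{aligned}
f&\in e^{kx+k^2t}(1+\cS_+),&\qquad \tilde f&\in e^{kx-k^2t}(1+\cS_+),&\qquad k&\in\Sb,\\
g&\in e^{kx+k^2t}(1+\cS_-),& \tilde g&\in e^{kx-k^2t}(1+\cS_-),& k&\in-\Sb.
\end{aligned}
\end{equation}
Here $f,g$ solve $\sL y=k^3y$, $y_t=\sA y$, while $\tilde f,\tilde g$ solve $\tilde\sL w=k^3w$, $w_t=-\sA w$. Each is determined by its $x$-equation and \eqref{four}. Each has the regularity, the conjugation symmetry, the bounds, and an expansion of the kind stated in Proposition \ref{Jost}.

We usually display only the argument $k$. Every construction below has a counterpart in which objects with and without a tilde are exchanged.

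For $k>0$, both $l_1$ and $l_2$ lie in $\Sb$, and $l_1+l_2=-k$, $l_1^2+l_2^2=-k^2$. Lemma \ref{Wlemma}$(b)$ and the uniqueness of the Jost solutions therefore give
\begin{equation}\label{WJost}
\tilde f(-k)=\frac{W(f(l_1),f(l_2))}{l_2-l_1},\qquad
g(k)=\frac{W(\tilde g(-l_1),\tilde g(-l_2))}{l_1-l_2},\qquad k>0.
\end{equation}

\subsection{The spectral functions}
For $k\in\Sb$, define
\[
\Delta(k)=\ip{f(k)}{\tilde g(-k)},\qquad \tilde\Delta(k)=\ip{\tilde f(k)}{g(-k)}.
\]
These functions are smooth on $\Sb$, analytic in its interior, and independent of $(x,t)$ by Lemma \ref{Wlemma}$(a)$.

The $j$th column of $P$ is $\omega^j(1,l_j,l_j^2)^T$, and the $i$th row of $P^{-1}$ is $(l_i^2,l_i,1)/(3k^2)$. Consequently, if $y=e^{l_jx}h$, then
\begin{equation}\label{entries}
\big(\omega^je^{-l_jx}P^{-1}\vec y\,\big)_i
=\frac{y''+l_iy'+l_i^2y}{3l_j^2e^{l_jx}}
=\delta_{ij}h+\frac{(l_i+2l_j)h'+h''}{3l_j^2}.
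\end{equation}

\begin{lemma}[Scalar form of the scattering data]\label{slemma}
Assumptions \ref{A1} and \ref{A2} together hold if and only if $\Delta$ and $\tilde\Delta$ have no zeros in $\Sb$. In that case $r_1(k)=\omega\rho(k)$ and $r_2(k)=\tilde\rho(-k)$, where
\begin{equation}\label{rhodef}
\rho(k)=\frac{\ip{f(l_2)}{\tilde g(-l_1)}}{\Delta(l_1)},\qquad
\tilde\rho(k)=\frac{\ip{\tilde f(l_2)}{g(-l_1)}}{\tilde\Delta(l_1)},\qquad k\ge0,
\end{equation}
and the right-hand sides may be evaluated at any $(x,t)$.
\end{lemma}
\begin{proof}
By Lemma \ref{Wlemma}$(a)$ we may take $t=0$. For $k\neq0$, the equation $\sL y=k^3y$ is equivalent to $\Phi'=(\cL+\sU)\Phi$ for $\Phi=P^{-1}\vec y$. If $\tilde\sL w=-k^3w$, then $(P^TH\vec w)^T\Phi=\ip yw$ is constant for every such $\Phi$. So $P^TH\vec w$ solves the adjoint system, whose matrix is $-(\cL+\sU)^T$. We claim that
\[
Xe_j=\omega^je^{-l_jx}P^{-1}\vec y\quad(l_j\in\Sb),\qquad
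X^Ae_j=\frac{e^{l_jx}}{3k^2}P^TH\vec w\quad(l_j\in-\Sb),
\]
with $y=f(l_j)$ and $w=\tilde f(-l_j)$. Indeed, the right-hand sides solve the differentiated forms of the Volterra equations in \eqref{Xdef}, are bounded, and tend to $e_j$ as $x\to+\infty$. Variation of constants shows that they solve the integral equations themselves.

Letting $x\to-\infty$ in \eqref{Xdef}, we now find
\begin{align*}
s_{ij}&=\lim_{x\to-\infty}\frac{y''+l_iy'+l_i^2y}{3l_j^2e^{l_ix}}=\frac{\ip{f(l_j)}{\tilde g(-l_i)}}{3l_j^2},&& l_i,l_j\in\Sb,\\
s^A_{ij}&=\lim_{x\to-\infty}\frac{\ip{e^{l_ix}}w}{3l_i^2}=\frac{\ip{g(l_i)}{\tilde f(-l_j)}}{3l_i^2},&& l_i,l_j\in-\Sb.
\end{align*}
In the last equality of each line we used \eqref{four}, the boundedness in Proposition \ref{Jost}$(c)$, and the fact that $\re l_i=\re l_j$. In particular,
\[
3\omega^2k^2s_{11}(k)=\Delta(\omega k),\qquad 3\omega^2k^2s^A_{11}(k)=\tilde\Delta(-\omega k).
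\]
Thus the assumptions say that $\Delta,\tilde\Delta$ have no zeros in $\omega\bar D_1=\bar D_3$. By conjugation symmetry, this is the same as having none in $\Sb$. Taking quotients gives the formulas for $r_1$ and $r_2$.
\end{proof}

From now on, Assumptions \ref{A1} and \ref{A2} are in force.

\subsection{The eigenfunction $\psi$}
Define $\psi$ on $\C\setminus\Gamma$ by
\begin{equation}\label{psidef}
\psi(k)=\begin{cases}
f(k),&k\in D_3\cup D_4,\\[1mm]
3k^2g(k)/\tilde\Delta(-k),&k\in D_1\cup D_6,\\[1mm]
\dfrac{W(\tilde\psi(-\omega k),\tilde\psi(-\omega^2k))}{(\omega-\omega^2)k},&k\in D_2\cup D_5,
\end{cases}
\end{equation}
and let $\tilde\psi$ be its counterpart. The definition is not circular: in the last line, one of the points $-\omega k,-\omega^2k$ lies in $D_3\cup D_4$ and the other in $D_1\cup D_6$.

The function $\psi$ is analytic in $k$, satisfies $\overline{\psi(\bar k)}=\psi(k)$, and solves $\sL\psi=k^3\psi$ by Lemma \ref{Wlemma}$(b)$. It has no jump across $\R$. Since $\Delta$ and $\tilde\Delta$ have no zeros, \eqref{psidef} also shows that
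\begin{equation}\label{orders}
\psi\ \text{ on }D_3,D_4,\qquad \psi/k\ \text{ on }D_2,D_5,\qquad \psi/k^2\ \text{ on }D_1,D_6
\end{equation}
extend smoothly in $(x,t,k)$ to the closed sectors, the origin included.

\begin{lemma}[Duality and jump]\label{duallemma}
For all $(x,t)$,
\begin{align}
\ip{\psi(l_i)}{\tilde\psi(-l_j)}&=3l_j^2\delta_{ij},&&k\notin\Gamma,\label{dual}\\
\psi_+(l_2)&=f(l_2)-\rho(k)f(l_1),&&k>0,\label{jump}
\end{align}
where $\psi_+(l_2)$ is the boundary value from $D_5$.
\end{lemma}
\begin{proof}
Let $k\notin\Gamma$, and let $a,b,c$ be the numbers $l_1,l_2,l_3$ in order of increasing real part. Then $a,-c\in\Sb$ and $b\in D_2\cup D_5$. By \eqref{psidef},
\[
\ip{\psi(a)}{\tilde\psi(-a)}=3a^2,\qquad \ip{\psi(c)}{\tilde\psi(-c)}=3c^2.
\]
The constants $\ip{\psi(a)}{\tilde\psi(-c)}$ and $\ip{\psi(c)}{\tilde\psi(-a)}$ vanish, because by \eqref{four} they tend to $0$ as $x\to+\infty$ and $x\to-\infty$, respectively. The remaining five pairings involve
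\begin{equation}\label{middle}
\psi(b)=\frac{W(\tilde\psi(-a),\tilde\psi(-c))}{a-c},\qquad
\tilde\psi(-b)=\frac{W(\psi(a),\psi(c))}{c-a}.
\end{equation}
The four off-diagonal ones are determinants with a repeated column, by Lemma \ref{Wlemma}$(b)$. By Lemma \ref{Wlemma}$(d)$, the fifth is $-9a^2c^2/(a-c)^2$. This equals $3b^2$, since $ac=b^2$ and $(a-c)^2=-3b^2$. So \eqref{dual} holds.

Now let $k$ approach $(0,\infty)$ from $D_1$, where $(a,b,c)=(l_1,l_2,k)$. By \eqref{middle}, \eqref{WJost}, and the identity $(k-l_1)(l_2-l_1)=3l_1^2$,
\[
\psi_+(l_2)=\frac{3l_1^2\,W(\tilde f(-k),\tilde g(-l_1))}{(k-l_1)\Delta(l_1)}
=\frac{W\big(W(f(l_1),f(l_2)),\tilde g(-l_1)\big)}{\Delta(l_1)}.
\]
Lemma \ref{Wlemma}$(c)$ turns this into \eqref{jump}.
\end{proof}

\begin{lemma}[Asymptotics of $\psi$ as $k\to\infty$]\label{inftylemma}
The function $\mu=e^{-\theta}\psi$ satisfies $\mu\sim\sum m_nk^{-n}$ in each of the six closed sectors. Moreover, $\Delta(k)/(3k^2)\to1$ and $\tilde\Delta(k)/(3k^2)\to1$ as $k\to\infty$ in $\Sb$.
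\end{lemma}
\begin{proof}
Expansions of the type \eqref{simdef} can be multiplied, and differentiated in $x$. If $h\sim\sum h_nk^{-n}$, let $[h]$ be the formal series $\sum h_n(+\infty)k^{-n}$. The map $h\mapsto[h]$ respects sums and products, and $[h']=[u]=0$. Since $\sT\mu=0$, any expansion of $\mu$ is a formal solution. So it is enough to show that $\mu$ has an expansion with $[\mu]=1$.

On $\Sb$ this is Proposition \ref{Jost}$(c)$. On $-\Sb$, write $g(k)=e^\theta\phi$ and $\tilde f(-k)=e^{-\theta}\chi$. Both $\phi$ and $\chi$ have expansions with leading term $1$, and $[\chi]=1$. The function
\[
\tau:=\frac{\tilde\Delta(-k)}{3k^2}=\phi\chi+\frac{\phi'\chi-\phi\chi'}{k}+\frac{\ip\phi\chi}{3k^2}
\]
is independent of $x$, so its expansion is $[\tau]=[\phi]$. Hence $\tau\to1$, and $\mu=\phi/\tau$ has an expansion with $[\mu]=1$. The same arguments apply to $\Delta$ and to $\tilde\mu=e^{-kx+k^2t}\tilde\psi$ on $\pm\Sb$. Finally, on $\bar D_2$ and $\bar D_5$,
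\[
\mu(k)=\tilde\mu(-\omega k)\tilde\mu(-\omega^2k)+\frac{W(\tilde\mu(-\omega k),\tilde\mu(-\omega^2k))}{(\omega-\omega^2)k},
\]
which again has an expansion with $[\mu]=1$.
\end{proof}

\subsection{Proof of Theorem \ref{rth}}\label{rsec}
By Lemma \ref{slemma}, it suffices to study $\rho$; the argument for $\tilde\rho$ is the same. Formula \eqref{rhodef} shows that $\rho\in C^\infty([0,\infty))$ and $\rho(0)=1$. This proves $(i)$ and $(ii)$.

Set $x=t=0$. By Lemma \ref{inftylemma}, $\psi_+(l_2)$ and $f(l_2)$ have the same expansion as $k\to+\infty$, while $f(l_1)\to1$. So \eqref{jump} shows that $\rho$ decays rapidly. By Proposition \ref{Jost}$(a)$, the numerator and denominator in \eqref{rhodef} are $O(1+k^2)$, together with all their derivatives. Since $|\Delta(l_1)|\ge c(1+k^2)$ for some $c>0$, every derivative of $\rho$ is bounded. Now Taylor's formula gives
\[
|h'(k)|\le2\eta^{-1}\sup_{[k,\infty)}|h|+\eta\sup|h''|,\qquad\eta>0.
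\]
Taking $\eta=k^{-N}$ with $N$ arbitrary, and $h=\rho,\rho',\rho'',\dots$ in turn, we obtain $(iii)$.

For $k>0$, pair the two functions in \eqref{WJost}. Lemma \ref{Wlemma}$(d)$ and conjugation symmetry, with $l_2=\bar l_1$, give
\begin{equation}\label{unitarity}
3k^2\tilde\Delta(-k)=|\Delta(l_1)|^2\big(1-|\rho(k)|^2\big).
\end{equation}
Hence $1-|\rho|^2$ has no zeros on $(0,\infty)$. It tends to $1$ at infinity, which proves $(iv)$.\qed

\section{The function $M$}\label{Msec}

For $k\in\C\setminus\Gamma$, define
\begin{equation}\label{Mdef}
\Psi(k)=\big(\omega\vec\psi(l_1),\ \omega^2\vec\psi(l_2),\ \vec\psi(l_3)\big),\qquad M=P^{-1}\Psi e^{-\Theta},
\end{equation}
and form $\tilde\Psi$ from $\tilde\psi$ in the same way. By construction,
\begin{equation}\label{Psisym}
\Psi(\omega k)=\omega^{-1}\Psi(k)\cA,\qquad \overline{\Psi(\bar k)}=\Psi(k)\cB,
\end{equation}
and $P$ satisfies the same two relations. In matrix form, \eqref{dual} reads
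\begin{equation}\label{Psidual}
\tilde\Psi(-k)^TH\Psi(k)=3k^2J.
\end{equation}
Together with \eqref{orders}, this shows that $\Psi$ and $\Psi^{-1}$ have continuous boundary values on $\Gamma\setminus\{0\}$, and that
\begin{equation}\label{Psiinv}
\Psi=O(1),\qquad \Psi^{-1}=O(k^{-2}),\qquad k\to0.
\end{equation}

\begin{lemma}[Jump of $\Psi$]\label{jumplemma}
For all $(x,t)$, we have $\Psi_+=\Psi_-V$ on $\Gamma\setminus\{0\}$.
\end{lemma}
\begin{proof}
For $k>0$, let $F=(\omega\vec f(l_1),\omega^2\vec f(l_2),\vec\psi(k))$, so that $\bar F=F\cB$. By \eqref{jump}, the relation $r_1=\omega\rho$, and \eqref{Psisym},
\[
\Psi_+=F(I-r_1e_1e_2^T),\qquad \Psi_-=\overline{\Psi_+}\cB=F(I-\bar r_1e_2e_1^T).
\]
Hence $\Psi_-^{-1}\Psi_+=(I+\bar r_1e_2e_1^T)(I-r_1e_1e_2^T)=V$.

For $k<0$, the same argument shows that the jump $\tilde V$ of $\tilde\Psi$ at $-k$ is the first matrix in \eqref{Vdef}, with $r_1$ replaced by $\omega\tilde\rho(-k)=\omega r_2(k)$. The rotation $k\mapsto-k$ preserves left and right sides, so \eqref{Psidual} gives
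\[
\Psi_-^{-1}\Psi_+=J^{-1}(\tilde V^T)^{-1}J
=J^{-1}\begin{pmatrix}1-|r_2|^2&-\bar\omega\bar r_2&0\\ \omega r_2&1&0\\0&0&1\end{pmatrix}J=V.
\]
The first relation in \eqref{Psisym} carries these two jumps to the other four rays.
\end{proof}

\section{Proof of Theorem \ref{RHth}}\label{RHsec}

We check that the function $M$ in \eqref{Mdef} solves RH problem \ref{RHP}. Properties $(a)$ and $(b)$ follow from the analyticity of $\psi$ and Lemma \ref{jumplemma}. Property $(e)$ follows from \eqref{Psisym} for $\Psi$ and $P$, since $\Theta(\omega k)=\cA^{-1}\Theta(k)\cA$ and $\overline{\Theta(\bar k)}=\cB\Theta(k)\cB$.

To prove $(d)$, note that $l_1\in D_3$, $l_2\in D_5$, and $l_3\in D_1$ when $k\in D_1$. By \eqref{orders}, the $j$th column of $\Psi e^{-\Theta}$ is $k^{j-1}$ times an analytic function that is smooth on $\bar D_1$. Multiplying its Taylor expansion at $0$ by
\[
P^{-1}=\tfrac13\big(k^{-2}\bm1e_3^T+k^{-1}\bm\omega e_2^T+\bar{\bm\omega}e_1^T\big)
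\]
gives an expansion of the required form.

To prove $(c)$, we use \eqref{entries} to write
\[
M_{ij}=\delta_{ij}\mu(l_j)+\frac{(l_i+2l_j)\mu'(l_j)+\mu''(l_j)}{3l_j^2}.
\]
By Lemma \ref{inftylemma}, $M$ has the same expansion in all six sectors. It begins with $I$, and
\[
M^{(1)}=m_1J^{-1},\qquad M^{(2)}_{ij}=\tfrac13(\omega^i+2\omega^j)m_1'\quad(i\ne j).
\]
Thus $M^{(1)}$ is diagonal, and $M^{(2)}_{12}+M^{(2)}_{13}=\frac23(1+\omega+\omega^2)m_1'=0$.

Finally, $\lim_{k\to\infty}k(M_{33}-1)=m_1=\frac23\int_x^\infty u\,dy$. Differentiating, and using $u_t=v_x$, we obtain \eqref{recover}. Proposition \ref{uniq} below completes the proof.\qed

\appendix

\section{Uniqueness for RH problem \ref{RHP}}\label{app}

Fix $(x,t)$, and let $M$ and $\Psi$ be given by \eqref{Mdef}.

\begin{lemma}[Removal of the pole]\label{entire}
Let $R(k)$ be a matrix with three columns that satisfies $(a)$ and $(b)$ of RH problem \ref{RHP}, is bounded near $0$, and obeys $R(\omega k)=\omega^{-1}R(k)\cA$. Then $E=R(PM)^{-1}$ is an entire function of $k^3$.
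\end{lemma}
\begin{proof}
The functions $R$ and $PM=\Psi e^{-\Theta}$ have the same jumps and the same rotation symmetry. So $E$ is analytic in $\C\setminus\{0\}$ by Morera's theorem, and $E(\omega k)=E(k)$. Its Laurent series therefore contains only powers of $k^3$. By \eqref{Psiinv}, $E=O(k^{-2})$ at $0$, so no negative power occurs.
\end{proof}

\begin{proposition}\label{uniq}
Every solution $N$ of RH problem \ref{RHP} equals $M$.
\end{proposition}
\begin{proof}
Since $P\bm1=3k^2e_3$ and $P\bm\omega=3ke_2$, property $(d)$ shows that $PN$ is bounded near $0$ in $D_1$. By $(e)$, the same is true in every sector. Lemma \ref{entire} then shows that $E=PNM^{-1}P^{-1}$ is an entire function of $k^3$. It is $O(k^2)$ at infinity, so it is constant.

Write $P=\diag(1,k,k^2)P_1$, where $P_1=P(1)$. Then
\[
NM^{-1}=P_1^{-1}\big(E_{ij}k^{j-i}\big)_{i,j=1}^3P_1.
\]
The left-hand side tends to $I$ at infinity, so $E$ is lower triangular with unit diagonal. Hence $N^{(1)}-M^{(1)}$ is conjugate to the nilpotent matrix $E_{21}e_2e_1^T+E_{32}e_3e_2^T$.

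On the other hand, $(e)$ gives $N^{(1)}_{i+1,j+1}=\omega^{-1}N^{(1)}_{ij}$, with indices taken modulo $3$. By $(c)$, $N^{(1)}$ is therefore diagonal, as is $M^{(1)}$. A diagonal nilpotent matrix is zero, so $E_{21}=E_{32}=0$. What remains is
\[
NM^{-1}=I+\frac{E_{31}}{k^2}P_1^{-1}e_3e_1^TP_1=I+\frac{E_{31}}{3k^2}\bm1\bm\omega^T.
\]
Thus $N^{(2)}-M^{(2)}=\frac13E_{31}\bm1\bm\omega^T$, and the last condition in $(c)$ gives $(\omega^2+1)E_{31}=0$. So $E=I$ and $N=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ncor}]
The vector $\mathsf n$ is the first row of $PM=\Psi e^{-\Theta}$, so it has the stated properties. If $R$ is another such vector, then $R(PM)^{-1}$ is entire by Lemma \ref{entire} and tends to $(1,0,0)$ at infinity. By Liouville's theorem, $R=(1,0,0)PM=\mathsf n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACTU}
T. Aktosun, A. E. Choque-Rivero, I. Toledo, and M. Unlu, Soliton solutions associated with a class of third-order ordinary linear differential operators, arXiv:2412.10971.

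\bibitem{ATU}
T. Aktosun, I. Toledo, and M. Unlu, Inverse scattering problem for the third-order equation on the line, \emph{Inverse Problems} \textbf{41} (2025), 125008.

\bibitem{BDT1988}
R. Beals, P. Deift, and C. Tomei, \emph{Direct and inverse scattering on the line}, Math. Surveys Monogr. 28, Amer. Math. Soc., Providence, RI, 1988.

\bibitem{B1872}
J. Boussinesq, Th\'eorie des ondes et des remous qui se propagent le long d'un canal rectangulaire horizontal, \emph{J. Math. Pures Appl.} \textbf{17} (1872), 55--108.

\bibitem{CL}
C. Charlier and J. Lenells, The ``good'' Boussinesq equation: a Riemann--Hilbert approach, \emph{Indiana Univ. Math. J.} \textbf{71} (2022), 1505--1562; arXiv:2003.02777.

\bibitem{CLmiura}
C. Charlier and J. Lenells, Miura transformation for the ``good'' Boussinesq equation, arXiv:2301.07620.

\bibitem{CLhalf}
C. Charlier and J. Lenells, The ``good'' Boussinesq equation on the half-line: a Riemann--Hilbert approach, arXiv:2603.11951.

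\bibitem{CLW}
C. Charlier, J. Lenells, and D.-S. Wang, The ``good'' Boussinesq equation: long-time asymptotics, \emph{Anal. PDE} \textbf{16} (2023), 1351--1388.

\bibitem{DTT1982}
P. Deift, C. Tomei, and E. Trubowitz, Inverse scattering and the Boussinesq equation, \emph{Comm. Pure Appl. Math.} \textbf{35} (1982), 567--628.

\bibitem{K1980}
D. J. Kaup, On the inverse scattering problem for cubic eigenvalue problems of the class $\psi_{xxx}+6Q\psi_x+6R\psi=\lambda\psi$, \emph{Stud. Appl. Math.} \textbf{62} (1980), 189--216.

\bibitem{KT}
H. Kr\"uger and G. Teschl, Stability of the periodic Toda lattice in the soliton region, arXiv:0807.0244.

\bibitem{Z1974}
V. E. Zakharov, On stochastization of one-dimensional chains of nonlinear oscillators, \emph{Soviet Phys. JETP} \textbf{38} (1974), 108--110.

\end{thebibliography}

\end{document}
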